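\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\newtheorem*{fillthm}{Theorem \ref{thm:fill}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hP}{\widehat P}
\newcommand{\hQ}{\widehat Q}

\begin{document}

\title{A simpler proof of the classification of trisections with $k_1\geq g-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier, Schirmer, and Zupan showed that a $(g;k_1,k_2,k_3)$--trisection with $k_1\geq g-1$ is a connected sum of genus one trisections. Their proof rests on Dehn surgery theorems of Gabai, Gordon--Luecke, and Scharlemann. We replace all of these theorems by one short argument about a pair of planar graphs. The argument also reproves Property R and the integral case of the knot complement theorem.
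\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Trisections, introduced by Gay and Kirby \cite{GK}, describe a smooth four-manifold by three handlebodies with a common boundary surface. When two of the handlebodies are nearly the same, classifying the trisection becomes a problem about Dehn filling. This paper gives a direct solution of that problem.

\begin{definition}
A \emph{$(g;k_1,k_2,k_3)$--trisection} of a closed, connected, orientable four-manifold $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ in which
\begin{itemize}
\item $X_i\cong\natural^{k_i}(S^1\times B^3)$;
\item each $X_i\cap X_j$, $i\neq j$, is a three-dimensional handlebody of genus $g$; and
\item $\Sigma=X_1\cap X_2\cap X_3$ is a closed surface of genus $g$, bounding each $X_i\cap X_j$.
\end{itemize}
\end{definition}

Our goal is the following theorem of Meier, Schirmer, and Zupan \cite{MSZ}, whose case $k_3=0$ appeared earlier in \cite{Schirmer}.

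\begin{theorem}\label{thm:main}
Let $\T$ be a $(g;k_1,k_2,k_3)$--trisection of $X$ with $k_1\geq g-1$, and put $k'=\min\{k_2,k_3\}$. Then $\T$ is a connected sum of genus one trisections, and $X$ is diffeomorphic to $\#^{k'}(S^1\times S^3)$ or to its connected sum with one copy of $\CP^2$ or $\overline{\CP}^2$.
\end{theorem}

The July 2015 version of \cite{MSZ} has $\max$ in place of $\min$. This is a slip, as the $(1;0,1,0)$--trisection of $S^4$ shows.

The theorem follows quickly from a statement about three-manifolds.

\begin{theorem}\label{thm:fill}
Let $M$ be a compact, connected, orientable, irreducible three-manifold whose boundary is a torus, and let $\lambda$ and $\mu$ be slopes that meet once. If each of the fillings $M(\lambda)$ and $M(\mu)$ is $S^3$ or a connected sum of copies of $S^1\times S^2$, then $M$ is a solid torus.
\end{theorem}

This is where the difficulty lies, since it includes Property R and the integral case of the knot complement theorem. The proofs in \cite{MSZ,Schirmer}, which are the only proofs of Theorem \ref{thm:main} or its special case that we know, quote the surgery results they need. Between them they depend on the sutured manifold theory of \cite{Gabai2,Gabai3,Sch} and on the combinatorics of \cite{GL}, which uses in turn a theorem of Parry \cite{Parry}. We use none of this. From that literature we keep only the preliminary thin position lemmas that place two planar surfaces in good position (Theorem \ref{thm:thin}). Everything after that point is proved here, and is the same for all pairs of fillings.

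The closest earlier work is that of Gordon and Luecke \cite{GL,GL2}, surveyed in \cite{Gordon}, and we follow their framework. Intersection graphs go back to Litherland \cite{Lith}. Our flows are the \emph{types} of \cite{GL}, Lemma \ref{lem:count} is a form of their index count (based on \cite{Glass}), and Lemma \ref{lem:web} adapts the passage from great cycles to Scharlemann cycles in \cite{CGLS}. The simplification comes from two steps that, as far as we know, are new.
\begin{enumerate}
\item A mod $2$ intersection argument produces the required type directly (Lemma \ref{lem:exist}). This replaces Parry's theorem. It is a topological analogue of Ghouila-Houri's signing of a totally unimodular matrix \cite{GH}.
\item One variant of the Gordon--Luecke derivative (Lemma \ref{lem:shrink}), applied to a smallest set of vertices that contains everything it encloses, replaces the long induction of \cite{GL}. The sign rule in this lemma was suggested by ordering arguments for free products \cite{DS,DH}.
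\end{enumerate}

\subsection*{Conventions}
Manifolds are smooth and orientable, and homology has integer coefficients unless stated otherwise. We set $\#^0(S^1\times S^2)=S^3$, and the empty connected sum of trisections is the genus zero trisection of $S^4$.

\section{Heegaard splittings and trisections}\label{sec:heeg}

In this section, we collect the classical facts that connect Theorems \ref{thm:main} and \ref{thm:fill}. The first is Waldhausen's theorem, combined with Haken's lemma and their extensions to manifolds with boundary.

\begin{theorem}[\cite{Wald,Haken,CG,ST}]\label{thm:heeg}
Every Heegaard splitting of $\#^r(S^1\times S^2)$ is a connected sum of genus one splittings of $S^3$ and $S^1\times S^2$. If $V$ is a solid torus, every Heegaard splitting of $V\#(\#^r(S^1\times S^2))$ is the connected sum of such a splitting with the genus one splitting of $V$.
\end{theorem}

The \emph{spine} of a trisection is the union of $H_\alpha=X_3\cap X_1$, $H_\beta=X_1\cap X_2$, and $H_\gamma=X_2\cap X_3$. By \cite{LP}, the spine determines the trisection up to diffeomorphism; see \cite{GK}. In particular, a connected sum decomposition of the spine into spines of trisections gives one of the trisection.

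A genus one spine is given by three curves on a torus, any two of which are parallel or meet once. It describes $S^1\times S^3$ if all three are parallel, $S^4$ if exactly two are, and $\CP^2$ or $\overline{\CP}^2$ if no two are.

\section{Intersection graphs}\label{sec:graphs}

From here until the end of the proof of Theorem \ref{thm:fill}, we suppose that $M$ is a counterexample to that theorem. As $M$ is irreducible and is not a solid torus, $\partial M$ is incompressible.

We say that properly embedded surfaces $P,Q\subset M$, with nonempty boundaries of slopes $\lambda$ and $\mu$, are in \emph{good position} if they are transverse, each component of $\partial P$ meets each component of $\partial Q$ exactly once, and no arc of $P\cap Q$ is boundary-parallel in $P$ or in $Q$. Thin position gives the following; see also \cite[Section 2]{Gordon}.

\begin{theorem}\label{thm:thin}
Let $M$ be the exterior of a nontrivial knot in $S^3$, with meridian $\mu$, and let $\lambda$ be an integral slope.
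\begin{enumerate}
\item \textup{\cite[Section 4]{Gabai3}} If $P$ is a connected, incompressible, boundary-incompressible planar surface with nonempty boundary of slope $\lambda$, then there is a planar surface $Q$ with boundary slope $\mu$ such that, after an isotopy, $P$ and $Q$ are in good position.
\item \textup{\cite[Proposition 1]{GL}} If $M(\lambda)\cong S^3$, then there are planar surfaces $P$ and $Q$, with boundary slopes $\lambda$ and $\mu$, in good position.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:surfaces}
There are disjoint unions of spheres $\hP\subset M(\lambda)$ and $\hQ\subset M(\mu)$, each sphere meeting the filling torus in a nonempty set of meridian disks, such that
\begin{enumerate}
\item cutting $M(\lambda)$ along $\hP$, or $M(\mu)$ along $\hQ$, gives a manifold with $H_1=0$; and
\item $P=\hP\cap M$ and $Q=\hQ\cap M$ are in good position.
\end{enumerate}
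\end{proposition}

\begin{proof}
Any spheres in $S^3$ satisfy (1). So if both fillings are $S^3$, we apply Theorem \ref{thm:thin}(2).

If $M(\lambda)\not\cong S^3$, let $\hP$ be a union of disjoint spheres forming a basis of $H_2(M(\lambda);\Z/2)$ and meeting the filling torus in as few meridian disks as possible. Then (1) holds, and each sphere meets the filling torus because $M$ is irreducible. A compression of $P$ would split a sphere into two with fewer disks, one of which could replace it in the basis. A boundary compression would give either a compression or an isotopy removing two disks. Thus $P$ is incompressible and boundary-incompressible. If $M(\mu)\not\cong S^3$, choose $\hQ$ in the same way.

If exactly one filling is $S^3$, say $M(\mu)$, then $H_1(M)\cong\Z$. Hence $M(\lambda)\cong S^1\times S^2$, the surface $P$ is connected, and Theorem \ref{thm:thin}(1) applies. If neither is $S^3$, make $P$ and $Q$ transverse with their boundaries meeting minimally. An outermost boundary-parallel arc in one surface would, after innermost circle surgeries, give a boundary compression of the other.
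\end{proof}

The arcs of $P\cap Q$ are the edges of a graph $G_P\subset\hP$ and of a graph $G_Q\subset\hQ$, whose vertices are the meridian disks. Let $I$ and $J$ be the vertex sets of $G_P$ and $G_Q$, and let $p=|I|$. The points of $\partial P\cap\partial Q$ correspond to the pairs $(i,j)\in I\times J$. The point $(i,j)$ is an edge end with \emph{label} $j$ at the vertex $i$ of $G_P$, and an edge end with label $i$ at the vertex $j$ of $G_Q$.

Collapsing the curves of slope $\mu$ projects $\partial M$ onto a circle $K$, which we identify with the core of the filling torus of $M(\mu)$. This makes $J$ a subset of $K$ and identifies each component of $\partial P$ with $K$. Orient $K$ and $P$. The \emph{sign} $\eps(i)=\pm1$ of a vertex $i$ records whether its orientation as a component of $\partial P$ agrees with that of $K$. Define signs $\delta(j)$ for $j\in J$ symmetrically. The two ends of an arc of $P\cap Q$ are intersections of $\partial P$ with $\partial Q$ of opposite sign, which gives the \emph{parity rule}:
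\[
\eps(i)\delta(j)=-\eps(i')\delta(j')\quad\text{if an edge has ends $(i,j)$ and $(i',j')$.}
\]

A set $S\subset J$ is \emph{uniform} if its members all have the same sign. We write $\kappa(S)$ for the number of edges of $G_Q$ with exactly one end in $S$.

\section{Flows}\label{sec:flows}

For a nonempty set $L\subset J$, let $G(L)$ be the subgraph of $G_P$ with all the vertices and with those edges having at least one label in $L$. Its \emph{faces} are the components of $P$ cut along these edges; circles of $P\cap Q$ are ignored. The boundary of a face alternates between sides of edges and \emph{corners}, which are arcs of $\partial P$. The set $L$ cuts $K$ into \emph{$L$--intervals}, and each corner lies over a single $L$--interval.

\begin{definition}
A \emph{flow} on $L$ is a choice of direction for each $L$--interval. It directs every corner of $G(L)$. A disk face is \emph{coherent} if all of its corners point the same way around its boundary, and the flow is \emph{admissible} if $G(L)$ has no coherent disk face.
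\end{definition}

A label in $L$ is a \emph{sink} if the flow points toward it on both sides, and a \emph{source} if the flow points away from it on both sides. We always write $A$ for the set of sinks and $C$ for the set of sources. They alternate around $K$, and the flow is \emph{constant} if there are none. Reversing a flow preserves admissibility and exchanges $A$ and $C$.

\begin{lemma}\label{lem:exist}
There is an admissible flow on $J$. Symmetrically, there is a flow on $I$ for which $G_Q$ has no coherent disk face.
\end{lemma}

\begin{proof}
Let $E$ be $M$ cut along $Q$. This cuts $P$ into disjoint oriented \emph{pieces}, properly embedded in $E$. For each $J$--interval $\sigma$, let $m_\sigma\subset E$ be a small meridian of $\sigma$. Orient it so that it crosses $P$ once beside each vertex $i$, with sign $\eps(i)$. By Proposition \ref{prop:surfaces}(1), these meridians generate $H_1(E)$.

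Start with the closed one-manifold $\bigcup m_\sigma$. Whenever it crosses a piece twice, remove two crossings by a band move along an arc in that piece. This preserves the mod $2$ homology class and creates no new crossings. We end with a closed one-manifold $\zeta$ crossing each piece at most once. Orient $\zeta$ arbitrarily. Then $[\zeta]-\sum[m_\sigma]\in2H_1(E)$, so
\[
[\zeta]=\sum_\sigma\omega_\sigma[m_\sigma]\qquad\text{with every $\omega_\sigma$ odd.}
\]
Direct $\sigma$ along $K$ if $\omega_\sigma>0$, and against $K$ otherwise.

Let $D$ be a disk face of $G_P$, and let $f\subset D$ be the piece containing $\partial D$. The intersection number $\zeta\cdot f$ has absolute value at most one. It is also the sum of the numbers $\eps(i)\omega_\sigma$ over the corners of $D$, where the corner is at the vertex $i$ and lies over $\sigma$. These numbers are nonzero, and by good position there are at least two of them. So they do not all have the same sign, which says that $D$ is not coherent.
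\end{proof}

Next we count changes of direction. Fix a flow on $L$. Each side of an edge $e$ of $G(L)$ meets a corner at each of its ends. The side is \emph{convergent} if the flow points toward $e$ at both ends, and \emph{divergent} if it points away at both ends. In either case we call it a \emph{switch}. Let $s(e)\leq2$ be the number of sides of $e$ that are switches. From the definitions,
\begin{itemize}
\item $s(e)=1$ if exactly one end of $e$ has its label in $A\cup C$; and
\item $s(e)=0$ if one label is in $A$ and the other is in $C$.
\end{itemize}

\begin{lemma}\label{lem:count}
Suppose the flow on $L$ is admissible. Let $F$ be $P$, or a face of $G(L')$ for some nonempty $L'\subset L$, and let $s(\partial F)$ be the number of switches in $\partial F$. Then
\begin{equation}\label{eq:count}
2\chi(F)+\sum_e\bigl(2-s(e)\bigr)\leq s(\partial F),
\end{equation}
where $e$ runs over the edges of $G(L)$ inside $F$. Consequently:
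\begin{enumerate}
\item one of $\kappa(A)$ and $\kappa(C)$ is at most $p-2$;
\item if the flow is constant, at most $p-2$ edges of $G(L)$ have labels of opposite sign.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $e$ cut $F$ into faces of $G(L)$, and each cut raises the Euler characteristic by one. A disk face has a positive even number of switches, and any other face has $\chi\leq0$. So every face $f$ has at least $2\chi(f)$ switches. Summing over the faces gives \eqref{eq:count}.

Taking $F=P$, where $\chi(P)\geq2-p$, we get $\sum(2-s(e))\leq2p-4$. Each edge contributes at most $2-s(e)$ to $\kappa(A)+\kappa(C)$, which proves (1). An edge with labels of opposite sign joins vertices of $G_P$ of the same sign, by the parity rule. For a constant flow such an edge has $s(e)=0$, which proves (2).
\end{proof}

The last lemma of this section lets us discard labels.

\begin{lemma}\label{lem:shrink}
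Suppose $L$ has a nonconstant admissible flow, and let $A\subset L'\subset L$. Assume that every edge with one label in $L'\setminus A$ has its other label in $L'\cup C$. Then $L'$ has an admissible flow that is constant if and only if $(L'\setminus A)\cup C$ is uniform.
\end{lemma}

\begin{proof}
Call the given flow $t$. An $L'$--interval $\sigma$ has no sink in its interior, so $t$ runs over all of $\sigma$ outward from a single point $o(\sigma)$, its \emph{origin}. The origin is the source in the interior of $\sigma$ if there is one, and is the upstream endpoint otherwise. Note that
\begin{equation}\label{eq:origin}
\text{a label in $L'\cup C$ from which $t$ flows into $\sigma$ is the origin of $\sigma$.}
\end{equation}
Hence the set of origins is $(L'\setminus A)\cup C$. Define a flow $t'$ on $L'$ by directing $\sigma$ along $K$ if $\delta(o(\sigma))=+1$, and against $K$ otherwise. It remains to show that $t'$ is admissible.

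Suppose that a disk face $F$ of $G(L')$ is coherent for $t'$. This means that $\eps(i)\delta(o(\sigma))$ is the same for all corners of $F$, where the corner is at $i$ and lies over $\sigma$. \emph{Mark} the point labeled $o(\sigma)$ on each corner that contains it. By the parity rule, no edge joins two marked points.

We now apply \eqref{eq:count} to $F$ and the original flow $t$. Let $n$ be the number of points labeled by sources in the interiors of the corners of $F$. These points are marked, so they are ends of $n$ different edges of $G(L)$ inside $F$. The other ends of these edges are not labeled by sources, or they would be marked. Nor are they labeled by sinks, because $A\subset L'$. So each of these edges has $s(e)=1$, and the sum in \eqref{eq:count} is at least $n$.

No side in $\partial F$ is divergent. Such a side could have no label in $A$, so by hypothesis both of its labels would be in $L'\cup C$, and by \eqref{eq:origin} both of its ends would be marked. Therefore, going around $\partial F$, the flow $t$ diverges only at the $n$ sources and converges only at convergent sides. These two kinds of reversal alternate, so $s(\partial F)=n$. Now \eqref{eq:count} gives $2+n\leq n$, a contradiction.
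\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

We now use the planarity of $G_Q$. Regard its vertices as points, and fix a base point off $G_Q$ in each sphere of $\hQ$. For $S\subset J$, remove from $\hQ$ the vertices in $S$ and all edges with both ends in $S$. The \emph{outside} of $S$ is the union of the remaining components that contain base points. The \emph{hull} $h(S)\supset S$ is the set of vertices not in the outside of $S$, and $S$ is \emph{full} if $h(S)=S$. Hulls are full, $h$ preserves inclusions, and every edge at a vertex of $h(S)\setminus S$ ends in $h(S)$.

\begin{lemma}\label{lem:web}
There is no nonempty set $N\subset J$ with $\kappa(N)<p$ such that $N$ and $h(N)\setminus N$ are each uniform.
\end{lemma}

\begin{proof}
Suppose there is, and let $B=h(N)\setminus N$. Edges leaving $B$ end in $N$, so $\kappa(B)<p$ as well. For $z\in I$, the \emph{$z$--edge} at a vertex of $G_Q$ is the edge that leaves it with label $z$. Since there are $p$ labels, there is a label $x$ such that all $x$--edges at vertices of $N$ end in $N$. Likewise there is such a label $y$ for $B$.

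A \emph{$z$--cycle} is an embedded directed cycle, with all vertices in $N$ or all in $B$, that leaves each vertex by its $z$--edge. An edge between vertices of the same sign has two different labels, by the parity rule. So following $x$--edges in $N$, or $y$--edges in $B$, always leads to such a cycle. Each cycle bounds a disk missing the base points, and the vertices in this disk lie in $h(N)$. Among the $z$--cycles for all $z$, choose one whose disk $D$ is minimal under inclusion.

If $\partial D$ lies in $N$, then $D$ contains no vertex of $B$, since following $y$--edges from one would give a cycle in the interior of $D$. The same holds with $N$ and $B$ exchanged. Thus the vertices of $D$ are all in $N$ or all in $B$, and the labels run in the same direction around each of them.

It follows that the label $z'$ next to $z$ on the side of $D$ is the same at every vertex of $\partial D$. The $z'$--edge at every vertex of $D$ then lies in $D$. Following these edges from any vertex of $D$ leads to a $z'$--cycle, which by minimality is $\partial D$ traversed backward. So the two ends of $\partial D$ at each of its vertices have the adjacent labels $z$ and $z'$, and no edge enters the interior of $D$ from $\partial D$. Then $D$ has no interior vertex either, since from one we could not reach $\partial D$.

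Hence $D$ is a face of $G_Q$ whose vertices have the same sign and whose corners all lie over the same $I$--interval; that is, a Scharlemann cycle. It is coherent for every flow on $I$, contrary to Lemma \ref{lem:exist}.
\end{proof}

\begin{fillthm}
Let $M$ be a compact, connected, orientable, irreducible three-manifold whose boundary is a torus, and let $\lambda$ and $\mu$ be slopes that meet once. If each of $M(\lambda)$ and $M(\mu)$ is $S^3$ or a connected sum of copies of $S^1\times S^2$, then $M$ is a solid torus.
\end{fillthm}

\begin{proof}
We continue with our counterexample, and find a set $N$ forbidden by Lemma \ref{lem:web}. By Lemma \ref{lem:exist}, $J$ has an admissible flow. If this flow is constant, let $N$ be the set of all vertices of one sign, chosen so that $N\neq\emptyset$. Lemma \ref{lem:count}(2) gives $\kappa(N)\leq p-2$, and we are done.

Otherwise, let $L$ be a smallest full set that has a nonconstant admissible flow, and fix such a flow. Let $O\neq\emptyset$ be the set of vertices of $L$ in the closure of the outside of $L$. Two facts are immediate from the definitions.
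\begin{enumerate}
\item[(a)] If $S\subset L$ omits a vertex of $O$, then so does $h(S)$.
\item[(b)] The set $L\setminus O$ is full, and every edge at one of its vertices ends in $L$.
\end{enumerate}

\emph{Case 1: $O$ is contained in neither $A$ nor $C$.} By (a), the full set $L'=h(A)$ is a proper subset of $L$. Edges at $L'\setminus A$ end in $L'$, so Lemma \ref{lem:shrink} applies. The resulting flow is constant by the minimality of $L$. Hence $(h(A)\setminus A)\cup C$ is uniform. Reversing the flow shows that $(h(C)\setminus C)\cup A$ is uniform too. By Lemma \ref{lem:count}(1), we may take $N=A$ or $N=C$.

\emph{Case 2: $O$ is contained in $A$ or $C$.} After reversing the flow if necessary, $O\subset C$. By (b), Lemma \ref{lem:shrink} applies to the full set $L'=L\setminus O$. By minimality, $L'$ has a constant admissible flow, and $(L'\setminus A)\cup C=L\setminus A$ is uniform.

If $L$ itself is uniform, then Lemma \ref{lem:count}(1) again lets us take $N=A$ or $N=C$, since their hulls lie in $L$. If not, let $N$ be the set of vertices of $L$ whose sign is opposite to that of $L\setminus A$. Then $N\subset A\subset L'$. By (b), each edge leaving $N$ ends in $L\setminus N$, so it is an edge of $G(L')$ with labels of opposite sign. Lemma \ref{lem:count}(2), applied to the constant flow on $L'$, gives $\kappa(N)\leq p-2$. Finally, $h(N)\setminus N$ lies in $L\setminus N$ and so is uniform.
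\end{proof}

The classification of trisections now follows. As in \cite{MSZ}, the point is that two of the handlebodies differ by a single surgery.

\begin{mainthm}
Let $\T$ be a $(g;k_1,k_2,k_3)$--trisection of $X$ with $k_1\geq g-1$, and put $k'=\min\{k_2,k_3\}$. Then $\T$ is a connected sum of genus one trisections, and $X$ is diffeomorphic to $\#^{k'}(S^1\times S^3)$ or to its connected sum with one copy of $\CP^2$ or $\overline{\CP}^2$.
\end{mainthm}

\begin{proof}
Apply Theorem \ref{thm:heeg} to $\partial X_1=H_\alpha\cup H_\beta$. If $k_1=g$, the same curves on $\Sigma$ bound disks in $H_\alpha$ and in $H_\beta$. A decomposition of $H_\beta\cup H_\gamma$ into genus one splittings is then a decomposition of the spine. Its summands describe $S^4$ or $S^1\times S^3$, and there are $k_2=k_3$ of the latter.

Suppose $k_1=g-1$. Then $H_\alpha$ and $H_\beta$ have complete systems of meridians that share $g-1$ curves and whose remaining curves meet once. Let $W$ be the compression body obtained from $\Sigma\times[0,1]$ by attaching 2--handles along the shared curves. Then $H_\alpha$ and $H_\beta$ are fillings of the torus boundary of $W$ along slopes $a$ and $b$ that meet once. The corresponding fillings of $W\cup_\Sigma H_\gamma$ are $\partial X_3$ and $\partial X_2$.

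Write $W\cup_\Sigma H_\gamma=M\#Y$, with $M$ irreducible and $Y$ closed. Then
\[
M(a)\#Y\cong\#^{k_3}(S^1\times S^2),\qquad M(b)\#Y\cong\#^{k_2}(S^1\times S^2).
\]
By uniqueness of prime decompositions, $Y\cong\#^r(S^1\times S^2)$ for some $r\geq0$, and $M$ satisfies the hypotheses of Theorem \ref{thm:fill}. So $M$ is a solid torus. Let $c$ be its meridian.

By Theorem \ref{thm:heeg}, the splitting $W\cup_\Sigma H_\gamma$ is the connected sum of the genus one splitting of $M$ with $g-1$ genus one splittings of closed manifolds. Of these manifolds, $r$ are $S^1\times S^2$ and the rest are $S^3$. Disks in $W$ are disks in both $H_\alpha$ and $H_\beta$, so this decomposes the spine. The closed summands give $r$ genus one trisections of $S^1\times S^3$ and $g-1-r$ of $S^4$.

The remaining summand has the curves $a,b,c$. Since $M(a)$ and $M(b)$ are each $S^1\times S^2$ or $S^3$, the curve $c$ is parallel to or meets once each of $a$ and $b$. As $a$ and $b$ are not parallel, this summand is a genus one trisection of $S^4$, $\CP^2$, or $\overline{\CP}^2$. For the same reason at least one of $M(a)$ and $M(b)$ is $S^3$, so $r=\min\{k_2,k_3\}$.
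\end{proof}

\begin{remark}
The proof also shows which case occurs. We always have $|k_2-k_3|\leq1$, and $X$ has a $\CP^2$ or $\overline{\CP}^2$ summand exactly when $k_1=g-1$ and $k_2=k_3$.
\end{remark}

\end{document}
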